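\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,xcolor}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Abar}{\overline A}\newcommand{\Uti}{\widetilde U}
\newcommand{\argmax}{\operatorname*{arg\,max}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Stale-Price Quality by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We revisit the theorem of Lukyanov, Shamruk and Logina that a price left over from a better reputation can support costly hidden quality, even though the firm's pricing desk would now cut it. Their proof applies Glicksberg's theorem to quality policies and a weak-star compact set of randomised pricing rules. We prove the same theorem, with all its estimates, by calculus and the contraction principle. One averaging inequality supplies the regularity of values and shows that the desk answers every candidate quality policy with a cutoff. The quality policy is then the only unknown. When cost is $\delta$ below the zero-quality threshold, the quality response is a contraction with modulus $O(\sqrt\delta)$. The equilibrium is therefore unique among the candidate policies and is the limit of an iteration started at zero quality.
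\end{abstract}
\clearpage

\section{Introduction}\label{sec:introduction}

A posted price can outlast the reputation for which it was chosen. \citet{LSL2026}, henceforth LSL, show that such a price can give a firm a reason to supply quality that it would not supply after repricing. Their result is an existence theorem, and its difficulty is circularity. Anticipated quality changes demand and learning, these change values and future prices, and values determine whether quality is worth its cost. We ask how much machinery is needed to close this circle.

The game has a firm that is either committed to high quality or strategic, and customers who each see a noisy signal of the quality offered to them. The market learns about the firm's type from the timing of sales. A desk with access only to public information may change the price at random dates. In the equilibrium of interest, the strategic type mixes over quality at the high price, on a short interval of beliefs where the desk prefers the low price.

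Our result is a shorter and more elementary proof of the main theorem of LSL, their Theorem~5.1, which appears below as Theorem~\ref{thm:main}. The primitives, the order of quantifiers, and the conclusions are unchanged. No result from their paper is assumed.

The argument rests on two observations. First, for an impatient firm, each scaled value is close to an average of current revenue over a short spell of silence. Its derivative solves an equation of the same form, so the same inequality controls it too. The derivative estimate is local. It therefore holds near the desk's switching belief whatever small quality policy is anticipated further down, and the desk always uses a cutoff that moves in a Lipschitz way with that policy. Prices need not enter the fixed-point problem. Second, values respond to the integral of a change in quality. When cost is $\delta$ below the threshold at which quality first becomes attractive, policies are confined to an interval of length $O(\sqrt\delta)$. This length is, up to a constant, a contraction modulus.

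The method also gives a uniqueness statement, Proposition~\ref{prop:unique}. We do not revisit the separate results of LSL on nearby primitives, long-run learning, and lifetime quality.

Section~\ref{sec:literature} compares the two proofs and credits the methods used. Sections~\ref{sec:model} and~\ref{sec:benchmark} set out the game and its benchmark, and Section~\ref{sec:core} states the results. Section~\ref{sec:discussion} interprets the contraction, and Section~\ref{sec:conclusion} concludes. The complete proof is in Appendices~\ref{sec:values} and~\ref{sec:contraction}.

\section{Related literature}\label{sec:literature}

The game combines the price premium for quality of \citet{KleinLeffler1981}, pricing under observational learning as in \citet{Bose2006}, and reputation built through buyers' actions as in \citet{Pei2023}. LSL discuss these connections in detail. Our concern is the method of construction.

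The closest work, and the only earlier proof we know, is that of LSL. They obtain benchmark regularity by differentiating next-event operators along the belief flow, including a boundary term at the price switch. For a candidate quality policy they show that the desk's choice can change only in a thin band of beliefs. Inside that band they admit all measurable randomised rules. This leads to the Arzel\`a--Ascoli and Banach--Alaoglu theorems, a closed-graph argument, continuity of values under weak-star convergence, the theorem of \citet{Glicksberg1952}, and a final correction on a null set. Our proof has none of these steps. Lemma~\ref{lem:expansion} replaces the operator differentiation, and the cutoff that it yields makes the remaining steps unnecessary.

Several ideas are taken from LSL. They include the comparison with static revenue at large discount rates, the height $\delta$ and width $\sqrt\delta$ of candidate policies, and the definition of the response as zero or a root of the indifference condition. So are the devices of solving a Bellman equation for the derivative and of bounding value changes by an $L^1$ norm. Identity~\eqref{eq:identity} is theirs. Lemma~\ref{lem:static} collects the static facts they identified, and its first two parts follow their approach with less computation. What we add is the uniform treatment of all candidate policies, the resulting Lipschitz cutoff, and the contraction.

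The analytical tools are standard. The public state is a piecewise deterministic process in the sense of \citet{Davis1984}. We count every customer arrival as an event, whether or not it produces a sale. This is the uniformisation device of \citet{Lippman1975} and \citet{Serfozo1979}, and it reduces verification to discounted dynamic programming as in \citet{Blackwell1965}. Our averaging inequality is the usual variation-of-constants bound for a first-order equation with a small leading coefficient.

Contraction arguments are also familiar in dynamic games. \citet{BlevinsJeong2026}, for example, obtain uniqueness in continuous-time games with finitely many states and smooth choice shocks when the discount rate is large enough. Here the state is continuous, the desk's choice is discontinuous, and the producer mixes through exact indifference. Our small modulus comes from the width of the region in which quality is supplied.

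\section{The model}\label{sec:model}

We describe the game of LSL at the parameter values of their theorem. In their notation these are $\zeta=1$, $v=6$, $q=11/20$, $\nu=\kappa=1$, and
\[
 P=\{p_L,p_H\}=\{5/2,\,3\}.
\]

\subsection{The firm, the desk, and the customers}

The firm lives in continuous time and discounts at rate $\rho>0$. Customers and price-revision opportunities arrive on two independent Poisson clocks, each of rate one. The committed type gives every customer high quality. The strategic type privately chooses high or low quality at each arrival. High quality costs $c$ whether or not a sale follows, and low quality costs nothing.

Purchases, prices, and revision opportunities are public. Quality choices and arrivals without a purchase are hidden. At a revision, the desk picks a price in $P$ to maximise expected firm profit given the public record.

A customer values high quality at $6$ and low quality at $0$. She has a standard logistic taste shock and sees a binary signal of current quality that is correct with probability $11/20$. Let $\mu$ be the public probability of commitment, and let $a(\mu,p)$ be the probability of high quality expected from the strategic type. Before her signal, the customer assigns probability $\lambda=\mu+(1-\mu)a$ to high quality. With $\Lambda(z)=1/(1+e^{-z})$, her posteriors and purchase probabilities after signal $s\in\{H,L\}$ are
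\[
 \pi_H=\frac{11\lambda}{9+2\lambda},\qquad
 \pi_L=\frac{9\lambda}{11-2\lambda},\qquad
 b_s=\Lambda(6\pi_s-p).
\]
The sale probabilities under high and low quality, their difference, and the public sale probability are the following smooth functions of $(\lambda,p)$:
\[
 A_H=\frac{11b_H+9b_L}{20},\quad A_L=\frac{9b_H+11b_L}{20},\quad
 D=\frac{b_H-b_L}{10},\quad \Abar=A_L+\lambda D.
\]
The difference $D$ is positive for $0<\lambda<1$ and zero at $\lambda=0,1$.

\subsection{Public beliefs}

By Bayes' rule, belief falls at speed $\sigma$ during silence and jumps to $J$ at a purchase, where
\begin{equation}\label{eq:filter}
 \sigma=\mu(1-\mu)(1-a)D,\qquad
 J=\mu\,\ell(\lambda,p),\qquad \ell=A_H/\Abar.
\end{equation}
A revision carries no information about the type, so it does not move belief. For a function $Y(\mu,p)$ we write $Y'$ for the derivative in $\mu$ and $Y\circ J$ for $Y(J(\mu,p),p)$.

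\subsection{Values and equilibrium}

Let $U$ be expected profit given public information, and let $V$ be the strategic type's expected profit. Since belief is a martingale, the committed type's cost contributes $-c\mu/\rho$ to $U$ under every pricing policy. The desk may therefore maximise $\Uti=U+c\mu/\rho$. At a customer arrival, the strategic type's gain from choosing high quality is
\begin{equation}\label{eq:gain}
 F=D\{p+V\circ J-V\}-c.
\end{equation}
If the desk resets to $r(\mu)$, the Bellman equations are
\begin{align}
 \rho\Uti+\sigma\Uti'&=p\Abar-c(1-\mu)a+\Abar\{\Uti\circ J-\Uti\}
 +\max_{p'}\Uti(\mu,p')-\Uti,\label{eq:U}\\
 \rho V+\sigma V'&=pA_L+aF+A_L\{V\circ J-V\}+V(\mu,r(\mu))-V.\label{eq:V}
\end{align}
In \eqref{eq:V} we have written the strategic payoff as the payoff from low quality plus $aF$. A \emph{solution} of such an equation is a bounded function, locally Lipschitz in $\mu\in(0,1)$, that satisfies it almost everywhere and also at $\mu=0,1$, where the derivative term is absent.

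A stationary equilibrium $(a,r,U,V)$ has a well-defined belief process given by \eqref{eq:filter}, and values that are the induced expected profits and solve \eqref{eq:U}--\eqref{eq:V}. At every state it must satisfy the obedience conditions
\begin{equation}\label{eq:obedience}
 r(\mu)\in\argmax_{p'}\Uti(\mu,p'),\qquad
 F\leq0\ \text{ if }a<1,\qquad F\geq0\ \text{ if }a>0.
\end{equation}
LSL also allow the desk to break ties randomly or by reference to the old price. The construction will not need this freedom.

\section{The zero-quality benchmark}\label{sec:benchmark}

A superscript zero refers to $a=0$, with the desk pricing optimally. Neither $\Uti^0$ nor $V^0$ depends on $c$. Appendix~\ref{sec:values} shows that, for large $\rho$, both are uniquely defined and unaffected by tie-breaking. The benchmark return to quality, before its cost, is
\[
 \Gamma^0(\mu,p)=D(\mu,p)\{p+V^0(J^0(\mu,p),p)-V^0(\mu,p)\}.
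\]
Three cost thresholds are relevant:
\[
 c^*=\max_{\mu,p}\Gamma^0,\qquad
 c^*_{\rm reset}=\max\Big\{\Gamma^0(\mu,p):p\in\argmax_{p'}\Uti^0(\mu,p')\Big\},\qquad
 c_{\rm dir}=3D_*,
\]
where $D_*=\frac1{10}\tanh\frac3{20}$. Zero quality is an equilibrium exactly when $c\geq c^*$. The second threshold considers only prices that the desk would choose. The third is the maximum of the immediate return $pD$, by Lemma~\ref{lem:static}. A price switch is called \emph{simple} if the difference between the desk's two values has nonzero derivative there.

\section{An equilibrium obtained by iteration}\label{sec:core}

Write $\|f\|_{1,P}=\max_{p\in P}\int_0^1|f(\mu,p)|\,d\mu$. The effort region is the set of states at which the strategic type supplies high quality with positive probability.

\begin{theorem}[Lukyanov, Shamruk and Logina]\label{thm:main}
There is $\bar\rho<\infty$ such that every $\rho>\bar\rho$ has the following properties.
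\begin{enumerate}[label=(\roman*)]
\item The benchmark desk chooses $p_L$ below a single interior belief and $p_H$ above it, and this switch is simple. The function $\Gamma^0$ has exactly one maximiser, of the form $(\mu_*,p_H)$, and $\mu_*\to1/2$ as $\rho\to\infty$. Moreover, $c^*>\max\{c^*_{\rm reset},c_{\rm dir}\}$.
\item For some $\bar\delta(\rho)>0$ and all $0<\delta<\bar\delta(\rho)$, the game with cost $c=c^*-\delta$ has a stationary equilibrium $(a_\delta,r_\delta,U_\delta,V_\delta)$ on the whole state space. It satisfies $a_\delta(\mu_*,p_H)>0$ and $a_\delta(\cdot,p_L)=0$, and $a_\delta(\cdot,p_H)$ vanishes outside an interior interval of length $O(\sqrt\delta)$. In addition,
\begin{gather*}
 \|a_\delta\|_\infty=O(\delta),\qquad \|a_\delta\|_{1,P}=O(\delta^{3/2}),\\
 \|\Uti_\delta-\Uti^0\|_\infty+\|V_\delta-V^0\|_\infty=O(\delta^{3/2}).
\end{gather*}
\item In this equilibrium, $p_L$ is the only optimal reset price in the effort region, and $p_H$ is the only optimal reset price at belief $3/4$. From $(3/4,p_H)$, play enters the effort region with positive probability.
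\end{enumerate}
The constants in the $\delta$ estimates may depend on $\rho$.
\end{theorem}

For $\delta<c^*-c_{\rm dir}$, cost exceeds $pD$ everywhere. Quality in these equilibria is then supplied only because a sale improves reputation.

The proof has two stages. In Appendix~\ref{sec:values}, the discount rate is taken large. Values then inherit the shape of static revenue, uniformly over small quality policies supported near belief $1/2$. This gives a cutoff for each policy and proves part~(i). In Appendix~\ref{sec:contraction}, we show that higher anticipated quality lowers the gain from quality near $\mu_*$. Given the values generated by a policy $a$, there is consequently one small quality probability $Qa$ at each state that satisfies obedience. With $\rho$ fixed and $\delta$ small, $Q$ is a contraction.

\subsection{Uniqueness among candidate policies}

For constants $k,m>0$ chosen in the proof, the candidate policies form the set
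\begin{equation}\label{eq:class}
\begin{gathered}
 \mathcal A_\delta=\big\{a\text{ continuous}:\ 0\leq a\leq2\delta/m,\ \ a=0\text{ off }N_\delta\times\{p_H\}\big\},\\
 N_\delta=\{\mu:k(\mu-\mu_*)^2\leq2\delta\}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:unique}
The policy $a_\delta$ constructed for Theorem~\ref{thm:main} is the only equilibrium quality policy in $\mathcal A_\delta$. It is Lipschitz, and the iterates $Q^n0$ converge to it uniformly at a geometric rate. The equilibrium desk has a single simple switch, within $O(\delta^{3/2})$ of the benchmark switch.
\end{proposition}

The proposition says nothing about equilibria outside $\mathcal A_\delta$.

\section{Economic interpretation}\label{sec:discussion}

Anticipated quality affects the current incentive in two ways. Quality expected from the current customer changes her purchase rule and the news conveyed by her purchase. Near $\mu_*$, this lowers the gain at a rate of at least $m$ per unit of probability, however small $\delta$ is. Quality expected at later dates acts through continuation values, including the desk's response. Because silence carries belief across the effort region in time $O(\sqrt\delta)$, this second effect is only $O(\sqrt\delta)$ per unit. The ratio of the second effect to the first bounds the modulus of $Q$.

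The two limits thus have separate roles. Impatience determines the price ranking, the location of the peak gain, and the sign of the first effect. A small cost gap makes the second effect weak.

\section{Conclusion}\label{sec:conclusion}

Quality at a stale price can be constructed by iteration from the zero-quality benchmark. The desk's switch lies away from the beliefs at which quality is supplied, so it remains a simple cutoff for every candidate policy. The remaining feedback is weak because the effort region is narrow. These facts give the existence theorem of LSL and its estimates without a compactness argument in a function space. Like the original, the construction applies to large discount rates and costs near the threshold.

\appendix

\section{Static demand and finite-discount values}\label{sec:values}

In both appendices $\rho\geq2$, $\varepsilon=1/\rho$, and $0\leq c\leq1$. Let $R(\mu,p)=p\Abar(\mu,p)$ and $S(\mu,p)=pA_L(\mu,p)$ be the public and low-quality revenue rates at $\lambda=\mu$. Put $J_c=J^0(1/2,p_H)$.

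\subsection{Three static facts}

\begin{lemma}\label{lem:static}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The maximum of $pD(\lambda,p)$ on $[0,1]\times P$ is $3D_*$, attained only at $(1/2,p_H)$. Also $D_{\lambda\lambda}(1/2,p_H)<0$ and $0.505<J_c<0.51$.
\item The difference $\Delta_R=R(\cdot,p_H)-R(\cdot,p_L)$ is negative on $[0,0.52]$ and positive on $[0.75,1]$. Its derivative is positive on $[0.52,0.75]$.
\item The function $\mu S'(\mu,p_H)$ is positive and strictly increasing on $[0.5,0.52]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $x=\lambda(1-\lambda)$ we have $\pi_H-\pi_L=40x/(99+4x)$. For $u\geq0$, $\Lambda(z+u)-\Lambda(z)\leq\tanh(u/4)$, with equality at $z=-u/2$. Hence
\[
 D(\lambda,p)\leq\frac1{10}\tanh\frac{60x}{99+4x},
\]
with equality at $(1/2,3)$. The right side has positive derivative in $x=\frac14-(\lambda-\frac12)^2$. As a function of $\lambda$, it therefore has a unique maximum $D_*$ at $1/2$, with negative second derivative. Since $D(\cdot,3)$ touches it from below there, the claims about $D$ follow. At $(1/2,3)$ we have $b_H+b_L=1$, so $\Abar=1/2$ and $J_c=A_H=(1+D_*)/2$. Finally, $0.01<D_*<0.015$.

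(b) Put $z_s=6\pi_s(\mu)-3$ and $w=(9+2\mu)/20$. Conditioning on the signal gives
\[
 \Delta_R=wf(z_H)+(1-w)f(z_L),\qquad f(z)=3\Lambda(z)-\tfrac52\Lambda(z+\tfrac12).
\]
From $0.622<\Lambda(\frac12)<0.623$ and $0.731<\Lambda(1)<0.732$ we get $f(0)<-0.055$ and $0<f(\frac12)<0.042$. The ratio $\Lambda(z+\frac12)/\Lambda(z)$ is decreasing, so $f<0$ on $(-\infty,0]$. Moreover, $f'>0$ on $[-\frac35,\infty)$. For $z\geq0$ this holds because $\Lambda'$ is decreasing there. For $-\frac35\leq z\leq0$ it follows from
\[
 3\Lambda'(z)\geq\frac{3}{4\cosh^2(0.3)}>\frac58\geq\frac52\Lambda'(z+\tfrac12).
\]
Each $z_s$ has positive derivative, $z_L\leq z_H$, and direct substitution gives
\[
 z_H(0.45)=0,\quad z_L(0.45)>-\tfrac35,\quad z_L(0.52)<0,\quad
 z_H(0.52)<\tfrac12<z_L(0.75).
\]
Thus $\Delta_R<0$ on $[0,0.45]$, while on $[0.45,1]$
\[
 \Delta_R'=\tfrac1{10}\{f(z_H)-f(z_L)\}+wf'(z_H)z_H'+(1-w)f'(z_L)z_L'>0.
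\]
It remains to note that $\Delta_R(0.52)<0.502f(\frac12)+0.498f(0)<0$ and $\Delta_R(0.75)>f(\frac12)>0$.

(c) The function $S(\cdot,p_H)$ is a fixed positive combination of the $b_s=\Lambda(z_s)$, and $b_s'>0$. It suffices to show that
\[
 \big(\log(\mu b_s')\big)'=\frac1\mu+\frac{\pi_s''}{\pi_s'}-6\pi_s'\tanh\frac{z_s}2
\]
is positive on $[0.5,0.52]$. For $s=L$ this follows from $\pi_L''>0$ and $z_L<0$. For $s=H$ we have $\pi_H'=99/(9+2\mu)^2<1$, $\pi_H''/\pi_H'=-4/(9+2\mu)\geq-\frac25$, and $z_H<\frac12$. The expression then exceeds $\frac{25}{13}-\frac25-\frac32>0$.
\end{proof}

\subsection{One equation for both values}

Let $W=[0.495,0.505]$. Call a policy $a$ \emph{admissible} if it is continuous, satisfies $0\leq a\leq\varepsilon$, and vanishes off $W\times\{p_H\}$. For such a policy, $\sigma$ is continuous and at most one. It is bounded away from zero on each compact subinterval of $(0,1)$, uniformly in $a$ and $\rho$. It is smooth near the endpoints and vanishes at them. At each price, the silence equation $\dot\phi=-\sigma(\phi)$ therefore has a unique solution $\phi_t(\mu)$ from each $\mu$. Interior paths decrease strictly and remain interior.

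We treat the two values together through the equation
\begin{equation}\label{eq:common}
 \rho Y+\sigma Y'=h+A\{Y\circ J-Y\}+MY-Y,
\end{equation}
with the following coefficients, where $r$ is any Borel reset rule:
\[
\begin{array}{llll}
 \text{desk:}& h=p\Abar-c(1-\mu)a,& A=\Abar,& MY=\max_{p'}Y(\mu,p');\\[3pt]
 \text{producer:}& h=pA_L,& A=A_L,& MY=Y(\mu,r(\mu)).
\end{array}
\]
The desk case is \eqref{eq:U}. The producer case is \eqref{eq:V} without the term $aF$, which will vanish at the fixed point.

\begin{lemma}\label{lem:solve}
For admissible $a$, equation \eqref{eq:common} has a unique solution $Y$, and $\|Y\|_\infty\leq3\varepsilon$. Suppose that $\widehat Y$ solves the same equation with a bounded Borel term $e$, zero at $\mu=0,1$, added to the right side. Then
\begin{equation}\label{eq:residual}
 \|\widehat Y-Y\|_\infty\leq2\|e/\sigma\|_{1,P}.
\end{equation}
\end{lemma}

\begin{proof}
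For bounded Borel $f$, integration along silence paths shows that the unique solution of $(\rho+2)Y+\sigma Y'=f$ is
\[
 Kf(\mu,p)=\int_0^\infty \exp\{-(\rho+2)t\}\,f(\phi_t(\mu),p)\,dt.
\]
Thus \eqref{eq:common} is equivalent to
\begin{equation}\label{eq:operator}
 Y=\mathcal TY:=K\big[h+A\,Y\circ J+(1-A)Y+MY\big].
\end{equation}
On bounded Borel functions, $\mathcal T$ is a sup-norm contraction with modulus $2/(\rho+2)\leq1/2$. Since $|h|\leq3$, its fixed point obeys $(\rho+2)\|Y\|_\infty\leq3+2\|Y\|_\infty$, which is the stated bound. Finally, $\widehat Y=\mathcal T\widehat Y+Ke$, so $\|\widehat Y-Y\|_\infty\leq2\|Ke\|_\infty$. Changing variables from time to belief gives $\|Ke\|_\infty\leq\|e/\sigma\|_{1,P}$.
\end{proof}

These solutions are expected profits. The two clocks together ring at rate two, and each ring is equally likely to be a customer or a revision. Hence $\mathcal TY$ is the expected discounted profit at the next ring plus the discounted continuation value $Y$. In the desk case we use the fact that, given the public history, sales have intensity $\Abar$ and normalised profit has expected rate $h$. After $n$ rings, the continuation term is at most $2^{-n}\|Y\|_\infty$ in absolute value. Iterating \eqref{eq:operator} therefore shows that the desk solution, denoted $\Uti^a$, bounds the normalised profit of every pricing strategy and is attained by any rule that maximises it at each revision. Likewise, the producer solution is the profit from always choosing low quality when the market expects $a$ and the desk follows $r$.

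\subsection{An averaging inequality and the cutoff}

Put $y=\rho Y$. Let $y_0=R$ in the desk case and $y_0=S$ in the producer case. Constants in the following estimates depend only on the intervals named. In particular, they are independent of $\rho$, $c$, the admissible policy $a$, and $r$.

\begin{lemma}\label{lem:expansion}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item We have $y=y_0+O(\varepsilon)$ on $[0,1]$, and $\Lip(y)=O(1)$ on each compact subinterval of $(0,1)$.
\item Let $I^+\subset(0,1)$ be a compact interval on which $a=0$ and, in the producer case, $r$ is constant. On each compact interval $I$ in the interior of $I^+$, the function $y$ is continuously differentiable, with $y'=y_0'+O(\varepsilon)$ and $\Lip(y')=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a bounded, locally Lipschitz function $z$ satisfies
\begin{equation}\label{eq:small}
 z+\varepsilon\sigma z'=z_0+\varepsilon g
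\end{equation}
almost everywhere on an interval containing the silence path from $\mu$ up to time $T\leq\infty$. Integration along the path gives
\[
 z(\mu)=e^{-\rho T}z(\phi_T(\mu))+\int_0^T\rho e^{-\rho t}(z_0+\varepsilon g)(\phi_t(\mu))\,dt.
\]
Since $|\phi_t(\mu)-\mu|\leq t$, we obtain, with norms taken on that interval,
\begin{equation}\label{eq:average}
 |z(\mu)-z_0(\mu)|\leq\varepsilon\{\Lip(z_0)+\|g\|_\infty\}
 +e^{-\rho T}\{\|z\|_\infty+\|z_0\|_\infty\}.
\end{equation}

(a) Equation \eqref{eq:common} is \eqref{eq:small} with $z=y$, $z_0=y_0$, and
\[
 g=(h-y_0)/\varepsilon+A\{y\circ J-y\}+My-y.
\]
Here $g=O(1)$, because $a\leq\varepsilon$ and $|y|\leq3$. Taking $T=\infty$ in \eqref{eq:average} gives $y-y_0=O(\varepsilon)$ in the interior. At the endpoints, $y-y_0=\varepsilon g$ directly. Now rearrange the equation as
\begin{equation}\label{eq:derivative}
 \sigma y'=g-(y-y_0)/\varepsilon.
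\end{equation}
The right side is $O(1)$, so $y'=O(1)$ wherever $\sigma$ is bounded away from zero.

(b) On $I^+$ we have $h=y_0$, and $\sigma$, $A$, $J$ are the smooth benchmark functions. The image $J(I^+)$ is a compact subset of $(0,1)$. The term $My$ is either the maximum of $y(\cdot,p_L)$ and $y(\cdot,p_H)$ or a fixed one of them. Part (a) therefore gives $\Lip(g)=O(1)$ on $I^+$. By \eqref{eq:derivative}, $y$ has a Lipschitz derivative there, and we may differentiate almost everywhere:
\[
 y'+\varepsilon\sigma y''=y_0'+\varepsilon(g'-\sigma'y').
\]
This is again \eqref{eq:small}, with $z=y'=O(1)$, $z_0=y_0'$, and $g'-\sigma'y'=O(1)$ in place of $g$. Paths from $I$ stay in $I^+$ for a fixed time $T>0$, and $e^{-\rho T}=O(\varepsilon)$. So \eqref{eq:average} gives $y'-y_0'=O(\varepsilon)$ on $I$. Solving the last display for $y''$ then gives $y''=O(1)$ on $I$.
\end{proof}

\begin{corollary}\label{cor:cutoff}
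There is $\theta>0$ such that, for all large $\rho$ and every admissible $a$, the difference
\[
 \Delta^a=\rho\{\Uti^a(\cdot,p_H)-\Uti^a(\cdot,p_L)\}
\]
is negative on $[0,0.52]$, is positive on $[0.75,1]$, and has derivative at least $\theta$ on $[0.52,0.75]$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:expansion} with $I=[0.52,0.75]$ and $I^+=[0.51,0.8]$, which is disjoint from $W$. It gives $\Delta^a=\Delta_R+O(\varepsilon)$ on $[0,1]$ and $(\Delta^a)'=\Delta_R'+O(\varepsilon)$ on $I$. The strict inequalities of Lemma~\ref{lem:static}(b) hold on compact sets, so they persist.
\end{proof}

The desk thus has a single simple switch $\tau^a\in(0.52,0.75)$. Let $r^a$ select $p_L$ below $\tau^a$ and $p_H$ otherwise, and let $V^a$ be the producer solution for $(a,r^a)$. Every optimal reset rule agrees with $r^a$ except at $\tau^a$. The choice at that one belief does not affect the solution. Setting $a=0$ gives the benchmark values.

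\subsection{The benchmark peak}

\begin{proposition}\label{prop:benchmark}
For all large $\rho$, part (i) of Theorem~\ref{thm:main} holds, $\mu_*$ is interior to $W$, and $c^*<1$. There is $k>0$ such that, for every $\mu\in[0,1]$,
\begin{equation}\label{eq:gap}
 \Gamma^0(\mu,p_H)\leq c^*-k(\mu-\mu_*)^2,\qquad
 \Gamma^0(\mu,p_L)\leq c^*-k.
\end{equation}
\end{proposition}

\begin{proof}
Corollary~\ref{cor:cutoff} gives the switch. The function $\Gamma^0$ is continuous, including at the endpoints, where $D$ vanishes and $V^0$ is bounded. By Lemma~\ref{lem:solve}, $\Gamma^0=pD+O(\varepsilon)$ uniformly.

Using Lemma~\ref{lem:static}(a), fix a closed interval $N\subset W$ centred at $1/2$, independent of $\rho$, on which $D_{\lambda\lambda}(\cdot,p_H)<0$ and $J^0(\cdot,p_H)\in[0.49,0.51]$. Apply Lemma~\ref{lem:expansion}(b) with $a=0$, $I=[0.49,0.51]$, and $I^+=[0.48,0.52]$. On $I$, the function $V^0$, its derivative, and the Lipschitz constant of that derivative are all $O(\varepsilon)$. Hence $\Gamma^0(\cdot,p_H)$ has a Lipschitz derivative on $N$, and almost everywhere there
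\[
 (\Gamma^0)''(\mu,p_H)=3D_{\lambda\lambda}(\mu,p_H)+O(\varepsilon).
\]
For large $\rho$ this is bounded above by a negative constant. Off $(\operatorname{int}N)\times\{p_H\}$, the function $pD$ stays below its maximum by a fixed margin, and so does $\Gamma^0$ for large $\rho$. There is consequently a unique maximiser $(\mu_*,p_H)$, with $\mu_*\in\operatorname{int}N$, and \eqref{eq:gap} holds for small $k$. Uniform convergence to $pD$ gives $\mu_*\to1/2$ and $c^*\to3D_*<1$.

The reset-optimal states form the compact set $([0,\tau^0]\times\{p_L\})\cup([\tau^0,1]\times\{p_H\})$. It omits the unique maximiser, since $\mu_*<\tau^0$. Thus $c^*>c^*_{\rm reset}$. Finally, Lemma~\ref{lem:expansion}(a) gives
\[
 c^*\geq\Gamma^0(\tfrac12,p_H)
 =3D_*+\varepsilon D_*\{S(J_c,p_H)-S(\tfrac12,p_H)\}+O(\varepsilon^2).
\]
The term in braces is positive by Lemma~\ref{lem:static}(c), so $c^*>c_{\rm dir}$ for large $\rho$.
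\end{proof}

\section{Feedback and the contraction}\label{sec:contraction}

For admissible $a$ and $\alpha\in[0,1]$, define
\[
 F^a(\mu,p,\alpha)=D(\lambda,p)\{p+V^a(\mu\ell(\lambda,p),p)-V^a(\mu,p)\}-c,
 \qquad\lambda=\mu+(1-\mu)\alpha.
\]
This is the gain \eqref{eq:gain} when continuation values are $V^a$ and the market currently expects quality with probability $\alpha$. We bound its dependence on $\alpha$ from below and its dependence on $a$ from above.

\subsection{Current and future quality}

\begin{lemma}\label{lem:slope}
For each sufficiently large $\rho$, there are $m,\eta>0$ such that
\[
 \partial_\alpha F^a(\mu,p_H,\alpha)\leq-m
 \qquad(|\mu-\mu_*|\leq\eta,\ 0\leq\alpha\leq\eta)
\]
for every admissible $a$ and every $c\in[0,1]$.
\end{lemma}

\begin{proof}
Suppress the price $p_H$, and regard
\[
 G^a(\mu,\lambda)=D(\lambda)\{3+V^a(\mu\ell(\lambda))-V^a(\mu)\}
\]
as a function of two independent variables. Then $\partial_\alpha F^a=(1-\mu)G^a_\lambda$, where
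\[
 G^a_\lambda=D'(\lambda)\{3+V^a(\mu\ell)-V^a(\mu)\}+D(\lambda)\,\mu\ell'(\lambda)\,(V^a)'(\mu\ell).
\]
Fix a neighbourhood $B$ of $(\frac12,\frac12)$, independent of $\rho$, on which $\mu\ell(\lambda)$ stays in a compact subinterval of $(0.505,0.52)$. This is possible because $J_c$ lies in that open interval. There $a=0$ and $r^a=p_L$. Lemma~\ref{lem:expansion} gives $V^a-V^0=O(\varepsilon^2)$ everywhere and $(V^a)'-(V^0)'=O(\varepsilon^2)$ on the subinterval. Hence $G^a_\lambda$ is continuous on $B$, and uniformly in $a$ and $c$,
\begin{equation}\label{eq:slopeclose}
 \sup_B|G^a_\lambda-G^0_\lambda|=O(\varepsilon^2).
\end{equation}

For large $\rho$, the point $(\mu_*,\mu_*)$ is interior to $B$ and $G^0$ is continuously differentiable near it. Since $\mu_*$ maximises $G^0(\mu,\mu)=\Gamma^0(\mu,p_H)$, the two partial derivatives sum to zero there. With $J_*=\mu_*\ell(\mu_*)$,
\begin{equation}\label{eq:identity}
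 G^0_\lambda(\mu_*,\mu_*)=-G^0_\mu(\mu_*,\mu_*)
 =-\frac{D(\mu_*)}{\mu_*}\big\{J_*(V^0)'(J_*)-\mu_*(V^0)'(\mu_*)\big\}.
\end{equation}
As $\rho\to\infty$, we have $\mu_*\to\frac12$, $J_*\to J_c$, and $\rho(V^0)'\to S'$ uniformly on $[0.49,0.51]$. The expression \eqref{eq:identity} is therefore $-\gamma\varepsilon+o(\varepsilon)$, where
\[
 \gamma=2D_*\{J_cS'(J_c)-\tfrac12S'(\tfrac12)\}>0
\]
by Lemma~\ref{lem:static}(c). For large $\rho$ it dominates the error in \eqref{eq:slopeclose}. Fix such a $\rho$. By continuity of $G^0_\lambda$, all the functions $G^a_\lambda$ lie below one negative constant on a common neighbourhood of $(\mu_*,\mu_*)$. This gives $m$ and $\eta$.
\end{proof}

Choose $\bar\rho\geq2$ so that all the preceding results hold for $\rho>\bar\rho$, and fix such a $\rho$. From now on, constants $C$ may depend on $\rho$, but not on $c$, $\delta$, or the policies.

\begin{lemma}\label{lem:stable}
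For admissible $a$ and $\hat a$ at the same cost,
\[
 \|\Uti^a-\Uti^{\hat a}\|_\infty+|\tau^a-\tau^{\hat a}|+\|V^a-V^{\hat a}\|_\infty
 \leq C\|a-\hat a\|_{1,P}.
\]
\end{lemma}

\begin{proof}
The coefficients $\sigma,h,A,J$ are smooth functions of belief and the quality probability. Under the two policies they differ by at most $C|a-\hat a|$ at each state, and they agree outside $W$. By Lemma~\ref{lem:expansion}(a), all values have a common Lipschitz bound on a compact interior interval containing $W$ and its purchase successors. Thus $\Uti^{\hat a}$ solves the desk equation for $a$ with an added term $e$ satisfying $|e|\leq C|a-\hat a|$. Since $\sigma$ is bounded away from zero on $W$, inequality \eqref{eq:residual} bounds the first term.

For the second, Corollary~\ref{cor:cutoff} gives
\[
 \theta|\tau^a-\tau^{\hat a}|\leq|\Delta^a(\tau^{\hat a})|
 =|\Delta^a(\tau^{\hat a})-\Delta^{\hat a}(\tau^{\hat a})|
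 \leq2\rho\|\Uti^a-\Uti^{\hat a}\|_\infty.
\]

For the third, insert $V^{\hat a}$ into the producer equation for $(a,r^a)$. The added term is again at most $C|a-\hat a|$ in absolute value, except between the two cutoffs, where it is at most $6\varepsilon$. Since $\sigma$ is bounded away from zero on $[0.495,0.75]$, inequality \eqref{eq:residual} bounds $\|V^a-V^{\hat a}\|_\infty$ by $C\{\|a-\hat a\|_{1,P}+|\tau^a-\tau^{\hat a}|\}$.
\end{proof}

\subsection{The fixed point}

Let $c=c^*-\delta$, and define $N_\delta$ and $\mathcal A_\delta$ by \eqref{eq:class}, with $k$ from Proposition~\ref{prop:benchmark} and $m$ from Lemma~\ref{lem:slope}. The set $\mathcal A_\delta$ contains zero and is complete in the sup norm. The interval $N_\delta$ has length $|N_\delta|=2\sqrt{2\delta/k}$. Take $\delta$ small enough that
\[
 c>0,\qquad 2\delta<k,\qquad 2\delta/m\leq\min\{\varepsilon,\eta\},\qquad
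 N_\delta\subset W\cap[\mu_*-\eta,\mu_*+\eta].
\]
Every member of $\mathcal A_\delta$ is then admissible. For $a,\hat a\in\mathcal A_\delta$, Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:weak}
 \|F^a-F^{\hat a}\|_\infty\leq2\|V^a-V^{\hat a}\|_\infty
 \leq C|N_\delta|\,\|a-\hat a\|_\infty\leq\frac m4\|a-\hat a\|_\infty,
\end{equation}
where the last inequality holds after one further reduction of $\delta$. These restrictions define $\bar\delta(\rho)$.

Setting $\hat a=0$ in \eqref{eq:weak} gives $\|F^a-F^0\|_\infty\leq\delta/2$. Since $F^0(\mu,p,0)=\Gamma^0(\mu,p)-c^*+\delta$, it follows from \eqref{eq:gap} that
\begin{equation}\label{eq:signs}
 F^a(\mu,p_L,0)<0,\qquad
 F^a(\mu,p_H,0)<2\delta-k(\mu-\mu_*)^2,\qquad
 F^a(\mu_*,p_H,0)>0.
\end{equation}
Define the response
\[
 Qa(\mu,p)=\min\{\alpha\geq0:F^a(\mu,p,\alpha)\leq0\}.
\]
By \eqref{eq:signs}, it is zero at $p_L$ and at every belief outside the interior of $N_\delta$. For $\mu\in N_\delta$, Lemma~\ref{lem:slope} and \eqref{eq:signs} give $F^a(\mu,p_H,2\delta/m)<0$. So the minimum exists and $Qa\leq2\delta/m$.

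Suppose that two functions $f_1,f_2$ on $[0,2\delta/m]$ have slope at most $-m$ and first become nonpositive at $\alpha_1,\alpha_2$. If $\alpha_1>\alpha_2$, then $f_1(\alpha_1)=0$, and
$m(\alpha_1-\alpha_2)\leq f_1(\alpha_2)\leq f_1(\alpha_2)-f_2(\alpha_2)$. By symmetry,
\begin{equation}\label{eq:roots}
 |\alpha_1-\alpha_2|\leq\|f_1-f_2\|_\infty/m.
\end{equation}
Apply this first to one policy at two beliefs. As $V^a$ is locally Lipschitz, $F^a$ is Lipschitz in $\mu\in N_\delta$, uniformly in $\alpha\leq2\delta/m$. Thus $Qa$ is Lipschitz on $N_\delta$. It vanishes at the ends of that interval, so it is Lipschitz on $[0,1]$ and belongs to $\mathcal A_\delta$. Now apply \eqref{eq:roots} to two policies at one belief. With \eqref{eq:weak}, it gives
\[
 \|Qa-Q\hat a\|_\infty\leq\frac{C|N_\delta|}m\|a-\hat a\|_\infty\leq\frac14\|a-\hat a\|_\infty.
\]
By the contraction principle, $Q$ has a unique fixed point $a_\delta\in\mathcal A_\delta$, and $\|Q^n0-a_\delta\|_\infty\leq4^{-n}\,2\delta/m$.

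\subsection{Verification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is in Proposition~\ref{prop:benchmark}. For part (ii), write $a=a_\delta$ and take $r_\delta=r^a$, $U_\delta=\Uti^a-c\mu/\rho$, and $V_\delta=V^a$, with beliefs given by \eqref{eq:filter}. The policy is Lipschitz and the state jumps only when a clock rings, so the public process is well defined.

The gain \eqref{eq:gain} is $F(\mu,p)=F^a(\mu,p,a(\mu,p))$. The identity $a=Qa$ says that $F\leq0$ at every state, with equality wherever $a>0$. Together with the definition of $r^a$, this is \eqref{eq:obedience}. It also gives $aF=0$, so $V^a$ solves the full equation \eqref{eq:V}.

We showed after Lemma~\ref{lem:solve} that $r^a$ is optimal for the desk and earns $\Uti^a$. For the producer, choosing high quality at an arrival changes expected current profit plus continuation value by $F\leq0$. Consider any private strategy, however it depends on history. By \eqref{eq:operator} and induction, its expected discounted profit through ring $n$, plus the expected discounted continuation value $V^a$, is at most the initial value. Equality holds under $a$, since $aF=0$. Letting $n\to\infty$ shows that $a$ is optimal and earns $V^a$. We have a stationary equilibrium.

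The last inequality in \eqref{eq:signs} gives $a_\delta(\mu_*,p_H)>0$. Membership of $\mathcal A_\delta$ gives zero quality at $p_L$, the support and height bounds, and
\[
 \|a_\delta\|_{1,P}\leq|N_\delta|\,2\delta/m=O(\delta^{3/2}).
\]
Lemma~\ref{lem:stable} with $\hat a=0$ gives the value bounds.

For part (iii), Corollary~\ref{cor:cutoff} makes $p_L$ strictly optimal on $N_\delta\subset[0,0.52]$ and $p_H$ strictly optimal at $3/4$. The speed $\sigma$ is bounded away from zero on $[\mu_*,3/4]$, so silence carries $(3/4,p_H)$ to $(\mu_*,p_H)$ in a finite time $T$. Under either type, neither clock rings before then with probability $e^{-2T}>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $a\in\mathcal A_\delta$ be the quality policy of an equilibrium. By Lemma~\ref{lem:solve}, the normalised desk value is $\Uti^a$, so the reset rule equals $r^a$ except possibly at $\tau^a$. Since $a<1$, obedience gives $F\leq0$ and $aF=0$. The strategic value is therefore $V^a$. These two conditions and Lemma~\ref{lem:slope} give $a=Qa$, whence $a=a_\delta$. The Lipschitz property and geometric convergence were shown above. The statement about the switch follows from Corollary~\ref{cor:cutoff} and Lemma~\ref{lem:stable}.
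\end{proof}

\begin{thebibliography}{99}

\bibitem[Blackwell(1965)]{Blackwell1965}
Blackwell, D. (1965). Discounted dynamic programming. \emph{Annals of Mathematical Statistics} 36, 226--235.

\bibitem[Blevins and Jeong(2026)]{BlevinsJeong2026}
Blevins, J.~R. and Y.~Jeong (2026). Multiplicity and uniqueness of equilibria in continuous-time dynamic discrete games. arXiv:2610.33660.

\bibitem[Bose et~al.(2006)]{Bose2006}
Bose, S., G.~Orosel, M.~Ottaviani, and L.~Vesterlund (2006). Dynamic monopoly pricing and herding. \emph{RAND Journal of Economics} 37, 910--928.

\bibitem[Davis(1984)]{Davis1984}
Davis, M.~H.~A. (1984). Piecewise-deterministic Markov processes: A general class of non-diffusion stochastic models. \emph{Journal of the Royal Statistical Society, Series B} 46, 353--388.

\bibitem[Glicksberg(1952)]{Glicksberg1952}
Glicksberg, I.~L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.

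\bibitem[Klein and Leffler(1981)]{KleinLeffler1981}
Klein, B. and K.~B. Leffler (1981). The role of market forces in assuring contractual performance. \emph{Journal of Political Economy} 89, 615--641.

\bibitem[Lippman(1975)]{Lippman1975}
Lippman, S.~A. (1975). Applying a new device in the optimization of exponential queuing systems. \emph{Operations Research} 23, 687--710.

\bibitem[Lukyanov, Shamruk and Logina(2026)]{LSL2026}
Lukyanov, G., K.~Shamruk, and E.~Logina (2026). Quality at stale prices. arXiv:2508.20539, version dated October 14, 2026; first posted August 2025.

\bibitem[Pei(2023)]{Pei2023}
Pei, H. (2023). Reputation building under observational learning. \emph{Review of Economic Studies} 90, 1441--1469.

\bibitem[Serfozo(1979)]{Serfozo1979}
Serfozo, R.~F. (1979). An equivalence between continuous and discrete time Markov decision processes. \emph{Operations Research} 27, 616--620.

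\end{thebibliography}
\end{document}
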